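\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Brownian loop-catcher theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian loop-catcher is a random continuum which, together with the loops it meets in an independent Brownian loop soup of intensity $\lambda$, has the law of a Brownian excursion. Cai proved that its law exists and is unique for $0<\lambda\le1$, and that it does not exist for $\lambda>1$. We give a short proof of the whole theorem that uses neither loop erasure nor SLE. The discrete catcher is built by removing one vertex at a time. The continuum limit is taken by dominated convergence. Non-existence follows by testing against a small disk and using the convexity of $x\mapsto x^\lambda$.
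\end{abstract}

\section{Introduction}

A random walk can be rebuilt from its loop erasure by attaching loops from an independent loop soup of intensity one. Sapozhnikov and Shiraishi~\cite{SS18} carried this decomposition over to Brownian motion. Cai~\cite{Cai26} recently considered a general intensity $\lambda$, corresponding to central charge $c=-2\lambda$, and showed that such a decomposition exists exactly when $\lambda\le1$ and is then unique in law. The purpose of this paper is to give an elementary proof of that result.

\subsection{The Brownian loop-catcher}

Fix a bounded Jordan domain $D$ and distinct points $a,b\in\partial D$. Write $\gamma$ for the trace of the Brownian excursion from $a$ to $b$ in $D$, and $\mu$ for the Brownian loop measure in $D$. For compact $K,A\subset\ol D$, put
\begin{gather*}
 m(K,A)=\mu\{\ell:\ell\text{ meets both }K\text{ and }A\},\\
 k(K,A)=\one_{\{K\cap A=\varnothing\}}e^{-\lambda m(K,A)},\qquad
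 h(A)=\P[\gamma\cap A=\varnothing].
\end{gather*}
Thus $k(K,A)$ is the probability that $A$ is avoided by $K$ and by all loops of the intensity-$\lambda$ soup that meet $K$. The kernel $k$ is symmetric, and it is jointly Borel for the Hausdorff metric.

\begin{theorem}[{\cite[Theorem 1.1]{Cai26}}]\label{thm:main}
Consider the following condition on a random compact connected set $K\subset\ol D$:
\begin{equation}\label{eq:main}
 \E\,k(K,A)=h(A)\qquad\text{for every compact }A\subset\ol D\setminus\{a,b\}.
\end{equation}
If $0<\lambda\le1$, exactly one law with $K\cap\partial D=\{a,b\}$ satisfies~\eqref{eq:main}. If $\lambda>1$, no law on compact connected sets satisfies~\eqref{eq:main}.
\end{theorem}

\subsection{Proof strategies and earlier work}

The only earlier proof known to us is that of~\cite{Cai26}. Its finite-graph construction is also the input to the three-dimensional extension by Cai, Li and Shiraishi~\cite{CLS26}. Xie~\cite{Xie26} proved a related uniqueness theorem for generalized conformal restriction measures, for all $c\le1$. We keep the outline of~\cite{Cai26} for existence and uniqueness, but use none of the results of these three papers.

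\medskip\noindent\emph{Finite graphs.}
Cai splits the loops at a vertex into parts of intensities $\lambda$ and $1-\lambda$, and recurses on the second part. Each round of that recursion uses an entangled multipath loop erasure, whose analysis rests on a bijection between paths and partially ordered families of cycles. We borrow the splitting, but apply it at a single vertex and then delete that vertex. No loop erasure is needed, and the construction becomes a short induction (Proposition~\ref{prop:finite}).

\medskip\noindent\emph{Subsequential limits.}
We use one qualitative fact: Brownian motion encircles the point at which it first hits a set. This classical observation and dominated convergence replace the strong loop-soup coupling, the Beurling estimates and the discrete boundary Poisson kernel asymptotics used in~\cite{Cai26}. The marked points are moved to the boundary only after the mesh has gone to zero.

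\medskip\noindent\emph{The Green function test.}
The idea of proving uniqueness by taking $A$ in~\eqref{eq:main} to be a catcher of several independent paths is Cai's. Our test functions are continuous, so the Stone--Weierstrass theorem completes the argument.

\medskip\noindent\emph{Non-existence.}
The argument of~\cite{Cai26} relies on $\mathrm{SLE}_\kappa(\rho)$ and on Qian's radial restriction measures~\cite{Qia21}. Ours is different. Take $A$ to be a disk of radius $e^{-L}$, and let $T$ be the loss of log-conformal radius caused by $K$ at its center. In the unit disk, \eqref{eq:main} then reads approximately
\[
 \E\,(1-T/L)_+^\lambda=1-2/L .
\]
The right side is affine in $1/L$, while for $\lambda>1$ the left side has a strictly positive second-order term. Small-disk expansions of this kind go back to Field and Lawler~\cite{FL13}. They also appear in~\cite[Section~5]{Cai26}, where they give the one-point density for $\lambda<1$.

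\subsection{Conventions and standard inputs}

The measure $\mu$ and the law of $\gamma$ are conformally invariant~\cite{LW04,Law05}, and conformal maps between Jordan domains extend to homeomorphisms of the closures. We therefore take $(D;a,b)=(\D;-1,1)$ from now on.

If $\beta$ is a standard planar Brownian bridge from $0$ to $0$ on $[0,1]$, then $\mu$ is the distribution of $z+\sqrt t\,\beta$ under $(2\pi t^2)^{-1}\dd z\dd t\,\P(\mathrm d\beta)$, restricted to loops in $\D$. Loops of diameter at least $\eps>0$ have finite mass, so $m(K,A)<\infty$ for disjoint compact sets.

Let $G_U$ be the Green function of an open set $U$, set to zero unless both arguments lie in one component of $U$. For compact $A\subset\ol\D\setminus\{-1,1\}$,
\begin{equation}\label{eq:h}
 h(A)=\lim_{x\to-1,\ y\to1}\frac{G_{\D\setminus A}(x,y)}{G_\D(x,y)} .
\end{equation}
Indeed, both sides equal the ratio of the boundary Poisson kernels of $\D\setminus A$ and $\D$ at $(-1,1)$; see~\cite[Section~5.2]{Law05}.

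Beyond textbook facts, we use only the invariance principle for one-dimensional simple random walk bridges~\cite{Lig68} and the trace formula~\eqref{eq:trace} for Brownian loops.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:finite} treats finite graphs. Sections~\ref{sec:limit} and~\ref{sec:unique} prove existence and uniqueness for $0<\lambda\le1$. Section~\ref{sec:non}, which is independent of them, proves non-existence for $\lambda>1$.

\section{The random-walk loop-catcher}\label{sec:finite}

Let $V\subset\delta\Z^2$ be finite. A nearest-neighbor path in $V$ with $n\ge0$ steps has \emph{weight} $4^{-n}$. A \emph{bridge} from $x$ to $y$ in $V$ is a path from $x$ to $y$ chosen with probability proportional to its weight. The loop measure $\mu_V$ gives mass $4^{-n}/n$ to each closed path in $V$ with $n\ge1$ steps. We regard paths and subgraphs as subsets of the plane, edges included. For $C,A\subset\C$, define $m_V(C,A)$ and $k_V(C,A)$ as before, with $\mu_V$ in place of $\mu$.

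\begin{proposition}\label{prop:finite}
Let $0\le\lambda\le1$ and $r\ge0$. For $1\le i\le r$, let $\omega_i$ be independent bridges in $V$ from $x_i$ to $y_i$. There is a random subgraph $C$ of $V$ such that:
\begin{enumerate}
\item[(i)] $\E\,k_V(C,A)=\P[(\omega_1\cup\dots\cup\omega_r)\cap A=\varnothing]$ for every $A\subset\C$;
\item[(ii)] $C$ joins $x_i$ to $y_i$ for every $i$, and every component of $C$ contains some $x_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|V|$, for all $r$ at once. If $r=0$, take $C=\varnothing$; this covers $V=\varnothing$. Otherwise put $x=x_1$ and $V'=V\setminus\{x\}$.

\smallskip\noindent\emph{Step 1: thinning at $x$.}
An \emph{excursion} is a path of positive length in $V$ from $x$ to $x$ with no other visit to $x$. Let $f<1$ be the total weight of all excursions, and $f_A$ that of the excursions avoiding $A$. Re-rooting loops uniformly among their visits to $x$ shows that the loops which visit $x$ and avoid $A$ have mass $\sum_{j\ge1}f_A^j/j$. Hence, as is classical~\cite[Chapter~9]{LL10},
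\begin{equation}\label{eq:vertex}
 e^{-m_V(\{x\},A)}=\frac{1-f}{1-f_A}.
\end{equation}

The bridge $\omega_1$ consists of $N$ independent excursions, each chosen proportionally to its weight, followed by an independent path from $x$ to $y_1$ that does not return to $x$. Here $\E s^N=(1-f)/(1-fs)$. Define $\omega_1'$ in the same way, independently of $\omega_2,\dots,\omega_r$, but with $N'$ excursions, where
\[
 \E s^{N'}=\Bigl(\frac{1-f}{1-fs}\Bigr)^{1-\lambda}.
\]
This is a probability generating function because $\lambda\le1$. If $f>0$, each excursion avoids $A$ with probability $f_A/f$. Substituting $s=f_A/f$ and using~\eqref{eq:vertex} gives
\begin{equation}\label{eq:thin}
 \P[\omega_1\cap A=\varnothing]=e^{-\lambda m_V(\{x\},A)}\,\P[\omega_1'\cap A=\varnothing].
\end{equation}
If $f=0$ there are no excursions, and~\eqref{eq:thin} is trivial.

\smallskip\noindent\emph{Step 2: removing $x$.}
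Let $\zeta_1,\dots,\zeta_q$ be the maximal subpaths of $\omega_1',\omega_2,\dots,\omega_r$ that lie in $V'$, allowing length zero. Let $\Sigma$ be what is left of these $r$ paths when each $\zeta_j$ is replaced by its pair of endpoints. The probability of a value of $\omega_1'$ is its weight times a function of its number of visits to $x$, and that number is determined by $\Sigma$. Since weights multiply under concatenation, given $\Sigma$ the $\zeta_j$ are independent bridges in $V'$.

Given $\Sigma$, let $C'$ be the random subgraph of $V'$ that the induction hypothesis provides for these bridges. Let $S$ consist of $x$ and the edges at $x$ used by $\omega_1',\omega_2,\dots,\omega_r$; it is determined by $\Sigma$. Set
\[
 C=S\cup C'.
\]
Replacing each $\zeta_j$ by a path in $C'$ with the same endpoints joins $x_i$ to $y_i$ in $C$. Every component of $C'$ contains the starting point of some $\zeta_j$, which is either an $x_i$ or a vertex of the connected set $S\ni x_1$. This proves (ii).

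\smallskip\noindent\emph{Step 3: the identity.}
Every vertex of $S$ other than $x$ is an endpoint of some $\zeta_j$, so it belongs to $C'$. Thus a loop in $V$ meets $C$ if and only if it either visits $x$, or lies in $V'$ and meets $C'$. Therefore
\[
 k_V(C,A)=e^{-\lambda m_V(\{x\},A)}\,\one_{\{S\cap A=\varnothing\}}\,k_{V'}(C',A).
\]
Given $\Sigma$, the last factor has mean $\P[\bigcup_j\zeta_j\cap A=\varnothing\mid\Sigma]$. Since $S\cup\bigcup_j\zeta_j=\omega_1'\cup\omega_2\cup\dots\cup\omega_r$, we obtain
\[
 \E\,k_V(C,A)=e^{-\lambda m_V(\{x\},A)}\,\P[\omega_1'\cap A=\varnothing]\prod_{i=2}^r\P[\omega_i\cap A=\varnothing].
\]
By~\eqref{eq:thin}, this is (i).
\end{proof}

\section{The subsequential limit in the disk}\label{sec:limit}

Throughout this section $0<\lambda\le1$. For $0<\rho\le1$, let $\F_\rho$ be the set of nonempty compact subsets of $\ol\D$ all of whose components have diameter at least $\rho$. Hausdorff limits of continua are continua, so $\F_\rho$ is compact in the Hausdorff metric. We call a set \emph{thick} if it belongs to some $\F_\rho$. For nonempty compact $A\subset\ol\D$ and $s>0$, the set
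\[
 A^s=\{z\in\ol\D:\dist(z,A)\le s\}
\]
is thick. For $\delta>0$, put $V_\delta=\D\cap\delta\Z^2$, $m_\delta=m_{V_\delta}$ and $k_\delta=k_{V_\delta}$. We also write $m_0=m$ and $k_0=k$.

\subsection{Stability of hitting times and loop masses}

Let $W$ be planar Brownian motion, and write $\tau_F(w)=\inf\{t\ge0:w(t)\in F\}$ for a path $w$.

\begin{lemma}\label{lem:hit}
Fix $F\in\F_\rho$. Almost surely, the following hold for every sequence $F_n\to F$ in $\F_\rho$.
\begin{enumerate}
\item[(i)] If continuous paths $w_n$ converge locally uniformly to $W$, then $\tau_{F_n}(w_n)\to\tau_F(W)$.
\item[(ii)] If continuous paths $w_n$ converge uniformly to $\ell=z+\sqrt t\,\beta$, with $z,t$ fixed, then $\one_{\{w_n\cap F_n\ne\varnothing\}}\to\one_{\{\ell\cap F\ne\varnothing\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a polygonal path $\xi:[0,1]\to\C$ which starts at $0$, moves away, runs once around $0$ and then crosses itself transversally. After dilating $\xi$, there is $R>1$ such that every path within uniform distance $2$ of $\xi$ meets every continuum joining $B(0,1)$ to the complement of $B(0,R)$.

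Put $\tau=\tau_F(W)$. Compactness gives $\liminf\tau_{F_n}(w_n)\ge\tau$, so we may assume $\tau<\infty$. By the strong Markov property and scaling, the events
\[
 E_\eps=\Bigl\{\sup_{0\le s\le1}|W_{\tau+\eps^2s}-W_\tau-\eps\xi(s)|<\eps\Bigr\}
\]
all have the same positive probability. By Blumenthal's zero--one law, almost surely $E_\eps$ occurs for arbitrarily small dyadic $\eps$. Take such an $\eps<\rho/(2R)$. For large $n$, some component of $F_n$ meets $B(W_\tau,\eps)$, and it must leave $B(W_\tau,R\eps)$. Also $|w_n-W|<\eps$ on $[0,\tau+\eps^2]$ for large $n$. Hence $\tau_{F_n}(w_n)\le\tau+\eps^2$, which proves (i).

If $\ell$ misses $F$, then (ii) follows by compactness. If $\ell$ meets $F$, it first does so before time $1$, because it is closed. On each $[0,s]$ with $s<1$, the law of $\beta$ is absolutely continuous with respect to Wiener measure. So $\ell$ almost surely makes the same small circuits just after hitting $F$, and the argument above applies.
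\end{proof}

The next lemma is a soft form of the comparison of loop measures in~\cite{LT07}.

\begin{lemma}\label{lem:mass}
Let $F_n\to F$ in $\F_\rho$, and let $A$ be thick and disjoint from $F$. If $\delta_n\ge0$ and $\delta_n\to0$, then $m_{\delta_n}(F_n,A)\to m(F,A)$.
\end{lemma}

\begin{proof}
Fix $z\in\C$ and $t>0$. For $0<\delta\le1$, put $N=\lceil t/\delta^2\rceil$ and $t'=N\delta^2$. Let $\ell_\delta$ be a uniform closed path with $2N$ steps on $\delta\Z^2$, rooted at the lattice point nearest to $z$ and parametrized by $[0,1]$. Set
\[
 c_\delta(t)=\frac{p_{2N}}{2N\delta^4},\qquad p_{2N}=4^{-2N}\binom{2N}{N}^2 ,
\]
where $p_{2N}$ is the return probability of simple random walk. For $\delta=0$, put $t'=t$, $\ell_0=z+\sqrt t\,\beta$ and $c_0(t)=(2\pi t^2)^{-1}$. Each root and each value of $N$ correspond to a set of $(z,t)$ of volume $\delta^4$. So for all $\delta\in[0,1]$,
\begin{equation}\label{eq:integral}
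 m_\delta(F_n,A)=\int_{|z|<2}\int_0^\infty c_\delta(t)\,
 \P[\ell_\delta\subset\D,\ \ell_\delta\text{ meets }F_n\text{ and }A]\dd t\dd z .
\end{equation}

Since $p_{2N}\sim1/(\pi N)$, we have $c_{\delta_n}(t)\to c_0(t)$. The two diagonal coordinates of $\ell_\delta$ are independent one-dimensional simple random walk bridges. These converge in law to Brownian bridges under diffusive scaling~\cite{Lig68}, so we may couple the loops with $\ell_{\delta_n}\to\ell_0$ uniformly. Apply Lemma~\ref{lem:hit}(ii) to $F$, $A$ and $\partial\D$. It shows that the integrand in~\eqref{eq:integral}, with $\delta=\delta_n$, converges to the one for $m(F,A)$.

It remains to dominate the integrand. Choose $\eps>0$ with $\dist(F_n,A)\ge\eps$ for large $n$. If $\ell_\delta$ meets both sets, one of its diagonal coordinates moves by at least $\eps/2$ from its initial value. By reflection, a simple random walk bridge with $2N$ steps reaches height $j$ with probability $\binom{2N}{N+j}/\binom{2N}{N}\le e^{-j^2/(2N)}$. So the probability in~\eqref{eq:integral} is at most $4e^{-\eps^2/(8t')}$, and the same bound holds for $\delta=0$. As $c_\delta(t)=O((t')^{-2})$ and $t'\ge t$, the integrand is at most $\min(1,t^{-2})$ times a constant depending only on $\eps$.
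\end{proof}

\begin{lemma}\label{lem:limit}
Let $C_n\to C$ in law in $\F_\rho$, and let $0\le\delta_n\to0$. Let $A\subset\ol\D$ be nonempty and compact, and let $\Gamma\subset\ol\D$ be a random compact set. If
\[
 \E\,k_{\delta_n}(C_n,A^s)\longrightarrow\P[\Gamma\cap A^s=\varnothing]\qquad\text{for all small }s>0,
\]
then $\E\,k(C,A)=\P[\Gamma\cap A=\varnothing]$.
\end{lemma}

\begin{proof}
Couple the sets so that $C_n\to C$ almost surely. Take a small $s$ that is not an atom of $\dist(C,A)$. If $\dist(C,A)<s$, then $k_{\delta_n}(C_n,A^s)=0=k(C,A^s)$ for large $n$. If $\dist(C,A)>s$, then $k_{\delta_n}(C_n,A^s)\to k(C,A^s)$ by Lemma~\ref{lem:mass}. Hence $\E\,k(C,A^s)=\P[\Gamma\cap A^s=\varnothing]$.

Now let $s\downarrow0$ through non-atoms. The right side increases to $\P[\Gamma\cap A=\varnothing]$. Also $k(C,A^s)\uparrow k(C,A)$, because loops are compact and $m$ is finite on disjoint compact sets.
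\end{proof}

\subsection{Interior probes}

A \emph{pair} $(x,J)$ consists of a closed disk $J\subset\D$ and a point $x\in\D\setminus J$. For compact $A\subset\ol\D$, put
\[
 u_{x,J}(A)=\int_0^\infty\P_x[W_t\in J,\ t<\tau_{A\cup\partial\D}(W)]\dd t=\int_JG_{\D\setminus A}(x,y)\dd y,
 \qquad X_{x,J}(A)=\frac{u_{x,J}(A)}{u_{x,J}(\varnothing)} .
\]
Sample $(W,t)$ from the normalized restriction of $\P_x\otimes\mathrm dt$ to $\{W_t\in J,\ t<\tau_{\partial\D}(W)\}$, and let $\Gamma_{x,J}=W[0,t]$. Then $X_{x,J}(A)=\P[\Gamma_{x,J}\cap A=\varnothing]$. By Lemma~\ref{lem:hit}(i) and dominated convergence,
\begin{equation}\label{eq:cont}
 X_{x,J}\text{ is continuous on each }\F_\rho .
\end{equation}

\begin{proposition}\label{prop:probe}
For any pairs $(x_1,J_1),\dots,(x_r,J_r)$, with repetitions allowed, there is a random compact set $C\subset\D$ such that
\begin{equation}\label{eq:probe}
 \E\,k(C,A)=\prod_{i=1}^rX_{x_i,J_i}(A)\qquad\text{for every compact }A\subset\ol\D .
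\end{equation}
If $r=1$, then $C$ can be taken connected, containing $x_1$ and meeting $J_1$.
\end{proposition}

\begin{proof}
For a pair $(x,J)$ and small $\delta$, let $\omega^\delta$ be a path in $V_\delta$ from the lattice point nearest to $x$ to a point of $J$, chosen proportionally to its weight. We claim that for thick $A$,
\begin{equation}\label{eq:walk}
 \P[\omega^\delta\cap A=\varnothing]\longrightarrow X_{x,J}(A)\qquad(\delta\downarrow0).
\end{equation}
Let $W^\delta$ be the interpolated simple random walk from that lattice point, with time step $\delta^2/2$. Let $t_\delta$ be $t$ rounded down to a multiple of $\delta^2/2$. The total weight of the candidate paths avoiding $A$, multiplied by $\delta^2/2$, equals
\[
 \int_0^\infty\P[W^\delta_{t_\delta}\in J,\ t_\delta<\tau_{A\cup\partial\D}(W^\delta)]\dd t .
\]
By Donsker's theorem and Lemma~\ref{lem:hit}(i), the integrand converges to that of $u_{x,J}(A)$ for all but countably many $t$. It decays exponentially in $t$, uniformly in $\delta$, because $\D$ is bounded. So the integral tends to $u_{x,J}(A)$. The same holds for $A=\varnothing$, and~\eqref{eq:walk} follows.

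Take independent paths $\omega_i^\delta$ for the given pairs. Given their endpoints they are independent bridges, so Proposition~\ref{prop:finite} provides a random set $C^\delta$ with
\[
 \E\,k_\delta(C^\delta,A)=\prod_i\P[\omega_i^\delta\cap A=\varnothing].
\]
By part (ii) of that proposition, $C^\delta\in\F_\rho$ for small $\delta$, where $\rho=\frac12\min_i\dist(x_i,J_i)$. Let $C$ be a subsequential limit in law. Then~\eqref{eq:probe} follows from~\eqref{eq:walk} and Lemma~\ref{lem:limit}, with $\Gamma$ the union of independent copies of the $\Gamma_{x_i,J_i}$.

For $A=\partial\D$ the right side of~\eqref{eq:probe} is $1$, so $C\subset\D$ almost surely. The assertion for $r=1$ passes to the limit from Proposition~\ref{prop:finite}(ii).
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}, existence for $0<\lambda\le1$]
Choose pairs with $x_n\to-1$ and $J_n\to\{1\}$, and let $C_n$ be the continuum given by Proposition~\ref{prop:probe} for $(x_n,J_n)$. For large $n$ it belongs to $\F_1$. Along a subsequence, $C_n$ converges in law to a continuum $K$ containing $-1$ and $1$.

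Let $A\subset\ol\D\setminus\{-1,1\}$ be nonempty and compact. For small $s$, \eqref{eq:h} gives
\[
 \E\,k(C_n,A^s)=X_{x_n,J_n}(A^s)\longrightarrow h(A^s).
\]
Lemma~\ref{lem:limit}, with $\delta_n=0$ and $\Gamma=\gamma$, yields~\eqref{eq:main}. Finally, $h(A)=1$ when $A$ is a closed arc of $\partial\D\setminus\{-1,1\}$, so $K$ almost surely misses each such arc. Countably many of them cover $\partial\D\setminus\{-1,1\}$, so $K\cap\partial\D=\{-1,1\}$.
\end{proof}

\section{The Green function test}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:main}, uniqueness for $0<\lambda\le1$]
Let $K$ be a random continuum with $K\cap\partial\D=\{-1,1\}$ that satisfies~\eqref{eq:main}. Put $\widehat K=K\cup\partial\D$. Given finitely many pairs, sample $C$ from Proposition~\ref{prop:probe} independently of $K$. Since $C\subset\D$, it is an admissible test set in~\eqref{eq:main}. By the symmetry of $k$ and Fubini's theorem,
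\begin{equation}\label{eq:moments}
 \E\prod_iX_{x_i,J_i}(\widehat K)=\E\prod_iX_{x_i,J_i}(K)=\E\,k(K,C)=\E\,h(C).
\end{equation}
The right side does not depend on the law of $K$.

The set $\widehat K$ lies in the compact space $\mathcal X\subset\F_1$ of continua in $\ol\D$ that contain $\partial\D$. The functions $X_{x,J}$ are continuous on $\mathcal X$ by~\eqref{eq:cont}. They also separate points. Indeed, if $F,F'\in\mathcal X$ and $x\in F'\setminus F$, choose $J\not\ni x$ inside a disk around $x$ that misses $F$; then $X_{x,J}(F')=0<X_{x,J}(F)$. By the Stone--Weierstrass theorem, \eqref{eq:moments} determines the law of $\widehat K$.

As $K$ has no isolated points, it meets an open set $O$ if and only if $\widehat K$ meets $O\cap\D$. So $K$ is a Borel function of $\widehat K$, and its law is determined as well.
\end{proof}

\section{Non-existence for $\lambda>1$}\label{sec:non}

For $0<\eps<1/8$, write $B_\eps=\{|z|\le\eps\}$ and $L=\log(1/\eps)$. We compute both sides of~\eqref{eq:main} for $A=B_\eps$.

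\subsection{Small-disk estimates}

\begin{lemma}\label{lem:hdisk}
As $\eps\downarrow0$, we have $h(B_\eps)=1-2/L+O(\eps)$.
\end{lemma}

\begin{proof}
Let $1/2<s<1$. Brownian motion from $-s$ hits $B_\eps$ before $\partial\D$ with probability $\log(1/s)/L$. By Harnack's inequality, $G_\D(w,s)=(1+O(\eps))G_\D(0,s)$ for $w\in B_\eps$, uniformly in $s$. The strong Markov property then gives
\[
 1-\frac{G_{\D\setminus B_\eps}(-s,s)}{G_\D(-s,s)}
 =(1+O(\eps))\,\frac{\log(1/s)}{L}\cdot\frac{\log(1/s)}{\log\frac{1+s^2}{2s}} .
\]
Let $s\uparrow1$ and use~\eqref{eq:h}.
\end{proof}

We need the following formula of Dub\'edat~\cite[Proposition~2.2]{Dub09}. Let $K_1,K_2$ be disjoint smooth curves in $\D$. Run a Brownian motion, killed on $\partial\D$, from $x\in K_1$ until it hits $K_2$, and then until it returns to $K_1$. Let $M(x,\cdot)$ be the density of the return point with respect to normalized arclength $\sigma$ on $K_1$. Then
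\begin{equation}\label{eq:trace}
 m(K_1,K_2)=\sum_{n\ge1}\frac1n\int_{K_1^n}M(x_1,x_2)M(x_2,x_3)\cdots M(x_n,x_1)\,\sigma(\mathrm dx_1)\cdots\sigma(\mathrm dx_n).
\end{equation}

Let $K\subset\ol\D$ be a continuum that meets $\partial\D$ and does not contain $0$. The component $U$ of $\D\setminus K$ containing $0$ is simply connected. Take a conformal map $\phi:\D\to U$ with $\phi(0)=0$, and set
\[
 T=T(K)=-\log|\phi'(0)|\in[0,\infty).
\]

\begin{lemma}\label{lem:kdisk}
If $\eps e^T<1/8$, then $K\cap B_\eps=\varnothing$ and
\[
 \bigl|e^{-m(K,B_\eps)}-(1-T/L)\bigr|\le32\,\eps e^T .
\]
\end{lemma}

\begin{proof}
By Koebe's theorem, $U$ contains the open disk about $0$ of radius $d=e^{-T}/4>2\eps$. Thus $m(K,B_\eps)$ is the mass of the loops that meet $B_\eps$ and are not contained in $U$. If we replace $U$ by $\phi(s\D)$ and let $s\uparrow1$, both this mass and $T$ converge to their values for $U$. We may therefore assume that $\partial U$ is a smooth Jordan curve in $\D$, and apply~\eqref{eq:trace} with $K_1=\partial B_\eps$ and $K_2=\partial U$.

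For Brownian motion started at $z=|z|e^{i\theta}$ and killed on $\partial\D$, the hitting density of $\partial B_\eps$ with respect to $\sigma$ is the Poisson kernel of the annulus,
\[
 H(z,\eps e^{i\varphi})=\frac{\log(1/|z|)}{L}
 +2\sum_{j\ge1}\Bigl(\frac{\eps}{|z|}\Bigr)^j\frac{1-|z|^{2j}}{1-\eps^{2j}}\cos j(\theta-\varphi).
\]
For $|z|\ge d$, it differs from its first term by at most $4\eps/d$. Let $\tau$ be the exit time from $U$, so that $M(x,y)=\E_xH(W_\tau,y)$.

The function $v(x)=\E_x\log(1/|W_\tau|)$ is positive and harmonic in $U$. The mean value property of $\log|\phi(w)/w|$ gives $v(0)=T$. By Harnack's inequality, $|v(x)-T|\le4T\eps/d$ for $|x|=\eps$. Since $T\le L$, we conclude that
\[
 |M(x,y)-T/L|\le\eta:=8\eps/d=32\,\eps e^T\qquad\text{for all }x,y\in\partial B_\eps .
\]
As $M\ge0$, the $n$-th integral in~\eqref{eq:trace} lies between $(T/L-\eta)_+^n$ and $(T/L+\eta)^n$. Summing the logarithmic series gives
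\[
 1-T/L-\eta\le e^{-m(K,B_\eps)}\le1-T/L+\eta ,
\]
where the lower bound is trivial if $T/L+\eta\ge1$.
\end{proof}

\subsection{The convexity argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}, non-existence for $\lambda>1$]
Suppose that a random compact connected set $K\subset\ol\D$ satisfies~\eqref{eq:main} with $\lambda>1$.

We first check that $T=T(K)$ is defined. For $0<s<2$, the arc $A=\ol\D\cap\partial B(-1,s)$ has $h(A)=0$. Since $k>0$ on disjoint compact sets, $K$ meets this arc almost surely. Letting $s\downarrow0$ shows that $-1\in K$. Moreover, $\P[0\in K]\le1-h(B_\eps)\to0$.

\smallskip\noindent\emph{First order.}
By Lemma~\ref{lem:kdisk}, $L\bigl(1-k(K,B_\eps)\bigr)\to\lambda T$ almost surely as $\eps\downarrow0$. In particular, $T$ is measurable. Fatou's lemma, \eqref{eq:main} and Lemma~\ref{lem:hdisk} give
\begin{equation}\label{eq:first}
 \lambda\,\E T\le2 .
\end{equation}

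\smallskip\noindent\emph{Second order.}
Define $\psi(x)=(1-x)^\lambda-1+\lambda x$ for $0\le x\le1/\lambda$, and $\psi(x)=0$ for $x>1/\lambda$. By convexity $\psi\ge0$, and $\psi(x)/x^2\to\lambda(\lambda-1)/2>0$ as $x\downarrow0$. Put $\alpha=1-1/\lambda\in(0,1)$. Whenever $\eps^\alpha<1/8$,
\begin{equation}\label{eq:lower}
 k(K,B_\eps)\ge1-\lambda T/L+\psi(T/L)-32\lambda\eps^\alpha .
\end{equation}
Indeed, if $T>L/\lambda$, the right side is negative. If $T\le L/\lambda$, then $\eps e^T\le\eps^\alpha$, and~\eqref{eq:lower} follows from Lemma~\ref{lem:kdisk} because $x\mapsto x^\lambda$ is $\lambda$-Lipschitz on $[0,1]$.

Take expectations in~\eqref{eq:lower}, and use~\eqref{eq:main} and Lemma~\ref{lem:hdisk}. After multiplying by $L^2$, we get
\[
 L\,(2-\lambda\,\E T)+\E\bigl[L^2\psi(T/L)\bigr]\le O(L^2\eps^\alpha)\longrightarrow0\qquad(\eps\downarrow0).
\]
By~\eqref{eq:first}, both terms on the left are nonnegative, so both tend to zero. The first gives $\E T=2/\lambda>0$. The second, with Fatou's lemma, gives $\E T^2=0$. This contradiction completes the proof of Theorem~\ref{thm:main}.
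\end{proof}

\end{document}
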